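\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Trop}{Trop}

\title{Positive tropical Pl\"ucker vectors lift one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{positive tropical Grassmannian} is defined by all relations among
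Pl\"ucker coordinates, and the \emph{positive Dressian} by the three-term
relations alone. Speyer--Williams and Arkani-Hamed--Lam--Spradlin proved that
the two spaces coincide. We give a proof of their theorem which takes less than
a page and uses only Laplace expansion and the three-term identity for minors.
It builds a realizing matrix row by row, by running the proof of Fekete's 1912
positivity criterion over a valued field. We then adapt the argument to
infinite coordinates. This yields short proofs of the corresponding
realizability theorems for all positroid cells and for flags, and of da Silva's
conjecture on positively oriented matroids (a theorem of
Ardila--Rinc\'on--Williams).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{tropical Grassmannian} \cite{SS} records the valuations of the
maximal minors of $k\times n$ matrices over a valued field. These valuations
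obey a tropical form of the three-term Pl\"ucker relations. The set of all
solutions of those tropical relations is the \emph{Dressian}, whose points are
\emph{valuated matroids} in the sense of Dress and Wenzel \cite{DW}. A solution
need not come from a matrix: already for $k=3$ and large $n$, the two spaces
have different dimensions \cite{HJJS}.

Requiring the minors to be positive leads to the \emph{positive tropical
Grassmannian} $\Trop^+Gr_{k,n}$ of Speyer and Williams \cite{SW05}, and keeping
track of signs in the three-term relations leads to the \emph{positive
Dressian} $\Dr^+_{k,n}$. Here every solution does come from a matrix. The
purpose of this paper is to give a short and elementary proof of this fact, see
Theorem~\ref{thm:main}.

\begin{theorem*}[\cite{SW21,ALS}]
For all $k$ and $n$ we have $\Trop^+Gr_{k,n}=\Dr^+_{k,n}$.
\end{theorem*}

Earlier proofs draw on the structure theory of total positivity. Speyer and
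Williams \cite{SW21} use a planar network parameterization of the positive
Grassmannian, its tropicalization and its inverse \cite{Pos,SW05}, together
with theorems on weakly separated collections and their mutations
\cite{OPS,OS}. Arkani-Hamed, Lam and Spradlin \cite{ALS} give two proofs within
the theory of positroid cells, one arguing from the three-term relations and
one by tropical bridge reduction. Boretsky's theorem for complete flags
\cite{Bor} rests on the Marsh--Rietsch parameterization and the
Lindstr\"om--Gessel--Viennot lemma.

Our proof needs no parameterization and no cluster combinatorics. Given
$P\in\Dr^+_{k,n}$, induction on $k$ provides $k-1$ rows which account for the
coordinates $P_I$ with $n\in I$. We fill in the last row from left to right, so
that the minors on consecutive columns come out correctly. Each remaining minor
is then correct because of a single three-term relation.

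The ingredients are old. The last step is the classical proof of \emph{Fekete's
lemma} \cite{FP}, \cite[Lemma 2.1]{Pin}: a real matrix with $k$ rows has
positive maximal minors if its first $k-1$ rows do and its $k\times k$ minors
on consecutive columns are positive. Bloch and Karp \cite{BK} used that lemma
in their elementary treatment of positivity in flag varieties. The plan of
matching a few coordinates and propagating by three-term relations is that of
\cite{SW21}, and the coordinates we match are, up to reversing the ground set,
the ones used there. They correspond to the \emph{initial minors} of Gasca and
Pe\~na \cite{GP}, from which a matrix can be recovered entry by entry
\cite{FZ}. Danilov, Karzanov and Koshevoy \cite{DKK} showed, by an induction
similar to Fekete's, that these coordinates determine a point of $\Dr^+_{k,n}$,
and they used flows in a grid to produce a point with prescribed values. Our
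observation is that one induction on the rows of a matrix over a valued field
does all of this work at once.

The method also applies when some coordinates are infinite, that is, when some
minors are required to vanish. One only has to choose differently which minors
to prescribe. The following appears as Theorem~\ref{thm:cells}.

\begin{theorem*}[cf.\ \cite{ALS,SW21}]
Suppose that a vector with entries in $\R\cup\{\infty\}$ satisfies the positive
tropical three-term relations, and that its finite entries are indexed by the
bases of a matroid. Then it is realized by a matrix with nonnegative maximal
minors.
\end{theorem*}

We show in fact that \emph{any} correct choice of the first $k-1$ rows can be
completed. The realizability of nonnegative tropical flags of consecutive ranks
\cite{Bor,JLLO,BEW} follows at once, see Corollary~\ref{cor:flags}. Taking all
entries in $\{0,\infty\}$ gives a conjecture of da Silva \cite{daS}, which was
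settled in \cite{ARW} using positroid polytopes and again in \cite{SW21} using
subdivisions of the hypersimplex (see Corollary~\ref{cor:dasilva}).

\begin{corollary*}[\cite{ARW}]
A positively oriented matroid is the oriented matroid of a real matrix.
\end{corollary*}

The paper is organized in two parts. Section~\ref{sec:defs} gives the
definitions, and Section~\ref{sec:main} contains the entire proof of the main
theorem. The rest is not needed for that proof: Section~\ref{sec:cells} treats
infinite coordinates and flags, and Section~\ref{sec:dasilva} treats oriented
matroids.

\section{The positive tropical Grassmannian and the positive Dressian}
\label{sec:defs}

Let $1\le k\le n$, write $[n]=\{1,\dots,n\}$, and write $\binom{[n]}{k}$ for
the collection of its $k$-subsets. We abbreviate $S\cup\{a,b\}$ to $Sab$, and
so on. For a $k\times n$ matrix $A$ and $I\in\binom{[n]}{k}$, let $p_I=p_I(A)$
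be the minor on the columns $I$, taken in increasing order. The \emph{Pl\"ucker
ideal} consists of the real polynomials which vanish on the minors $p_I$ of a
matrix of indeterminates. It contains the \emph{three-term relations}
\begin{equation}\label{eq:plucker}
p_{Sac}\,p_{Sbd}=p_{Sab}\,p_{Scd}+p_{Sad}\,p_{Sbc},
\end{equation}
where $|S|=k-2$ and $a<b<c<d$ lie in $[n]\setminus S$.

\subsection{The two spaces}
We use the definitions of \cite[Section 3]{SW21}.

\begin{definition}
A vector $P\in\R^{\binom{[n]}{k}}$ gives the monomial $\prod_I p_I^{e_I}$ the
\emph{weight} $\sum_I e_IP_I$. For a nonzero real polynomial $f$, we write
$P\in\Trop^+(f)$ if, among the terms of $f$ of least weight, there is one with
a positive coefficient and one with a negative coefficient.

The \emph{positive tropical Grassmannian} $\Trop^+Gr_{k,n}$ consists of the $P$
which lie in $\Trop^+(f)$ for every nonzero $f$ in the Pl\"ucker ideal. For the
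\emph{positive Dressian} $\Dr^+_{k,n}$ we ask this only of the relations
\eqref{eq:plucker}. Thus $P\in\Dr^+_{k,n}$ means that
\begin{equation}\label{eq:trop}
P_{Sac}+P_{Sbd}=\min(P_{Sab}+P_{Scd},\ P_{Sad}+P_{Sbc})
\end{equation}
for all $S$ and $a<b<c<d$ as above.
\end{definition}

\subsection{Lifts}
Let $\K$ be the field of quotients of finite sums $\sum_i c_it^{\alpha_i}$ with
$c_i,\alpha_i\in\R$. As $t\to0^+$, each nonzero $x\in\K$ is asymptotic to a
unique monomial $ct^X$ with $c\ne0$. The exponent $X$ is the \emph{valuation}
of $x$, and $x$ is \emph{positive} if $c>0$.

\begin{definition}
An element $x\in\K$ \emph{lifts} $X\in\R$ if it is positive and has valuation
$X$. A matrix $A$ over $\K$ \emph{lifts} $P$ if $p_I(A)$ lifts $P_I$ for every
$I$.
\end{definition}

Positive leading terms cannot cancel. So if $x$ and $y$ lift $X$ and $Y$, then
\begin{equation}\label{eq:rules}
xy \text{ lifts } X+Y,\qquad x/y \text{ lifts } X-Y,\qquad
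x+y \text{ lifts } \min(X,Y).
\end{equation}

\section{Every point of the positive Dressian lifts}\label{sec:main}

In this section we prove the main theorem. The equivalence of (1) and (2) below
is \cite[Theorem 3.9]{SW21}.

\begin{theorem}\label{thm:main}
For $P\in\R^{\binom{[n]}{k}}$, the following are equivalent:
\begin{enumerate}
\item $P\in\Trop^+Gr_{k,n}$.
\item $P\in\Dr^+_{k,n}$.
\item Some $k\times n$ matrix over $\K$ lifts $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition, (1) implies (2).

Assume (2). We prove (3) by induction on $k$. For $k=1$, take the row
$(t^{P_1},\dots,t^{P_n})$. For $k\ge2$, the vector
$(P_{Jn})_{J\in\binom{[n-1]}{k-1}}$ lies in $\Dr^+_{k-1,n-1}$, by the relations
\eqref{eq:trop} with $n\in S$. Let $B$ be a matrix lifting it, and put
\begin{equation}\label{eq:matrix}
A=\left(\begin{array}{ccc|c}
 & B & & 0\\ \hline
x_1&\cdots&x_{n-1}&1
\end{array}\right).
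\end{equation}
Call $I$ \emph{good} if $p_I=p_I(A)$ lifts $P_I$. Since $p_{Jn}(A)=p_J(B)$,
every set containing $n$ is good, whatever the $x_j$ may be.

For an interval $I=\{j-k+1,\dots,j\}\subseteq[n-1]$, expansion along the last
row gives
\[
p_I=p_{I\setminus j}(B)\,x_j+(\text{a linear combination of }x_1,\dots,x_{j-1}),
\]
and $p_{I\setminus j}(B)\neq0$. So we may set $x_1=\dots=x_{k-1}=0$ and solve
for $x_k,\dots,x_{n-1}$ in turn, making $p_I=t^{P_I}$ for each of these
intervals. They are now good too.

Any other $k$-subset $I\subseteq[n-1]$ omits some $b$ between $a=\min I$ and
$c=\max I$. Write $I=Sac$. The relation \eqref{eq:plucker} for $a<b<c<n$ reads
\[
p_I=\frac{p_{Sab}\,p_{Scn}+p_{San}\,p_{Sbc}}{p_{Sbn}}.
\]
The sets $San$, $Sbn$, $Scn$ are good because they contain $n$. The sets $Sab$
and $Sbc$ have smaller diameter than $I$, so by induction on the diameter
$\max I-\min I$ they are good as well. By \eqref{eq:rules}, $p_I$ lifts
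\[
\min(P_{Sab}+P_{Scn},\ P_{San}+P_{Sbc})-P_{Sbn},
\]
which equals $P_I$ by \eqref{eq:trop}. Hence all sets are good, and (3) holds.

Finally, assume that $A$ lifts $P$, and let $f\ne0$ lie in the Pl\"ucker ideal.
Sort its terms by sign to write $f=f^+-f^-$. Then $f^+$ and $f^-$ take the same
value on the minors of $A$. These minors are positive, so neither $f^+$ nor
$f^-$ is the zero polynomial. By \eqref{eq:rules}, the common value lifts both
the least weight of a term of $f^+$ and the least weight of a term of $f^-$.
These two weights are therefore equal, which proves (1).
\end{proof}

\begin{example}
Let $P\in\Dr^+_{3,5}$ have $P_I=0$ whenever $5\in I$, and put $u=t^{P_{123}}$
and $v=t^{P_{234}}$. The proof produces the matrices
\[
\begin{pmatrix}1&1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&1&0\\0&1&2&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&1&0&0\\0&1&2&1&0\\0&0&u&u+v&1\end{pmatrix}.
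\]
The last row was chosen to make $p_{123}=u$ and $p_{234}=v$. The other two
minors avoiding column $5$ are $p_{124}=u+v$ and $p_{134}=u+2v$. This agrees
with \eqref{eq:trop}, which forces $P_{124}=P_{134}=\min(P_{123},P_{234})$.
\end{example}

\begin{remark}
One can also define $\Trop^+Gr_{k,n}$ as the closure of the set of valuations
of positive points over ordinary Puiseux series \cite{SW05,ALS}. The proof
covers this definition too. Such valuations satisfy the closed conditions
\eqref{eq:trop}, by \eqref{eq:plucker}. Conversely, if $P\in\Dr^+_{k,n}$ has
entries in $\frac1N\mathbb{Z}$, then our matrix has entries in
$\mathbb{Q}(t^{1/N})$. Rational points are dense in $\Dr^+_{k,n}$, since it is
a finite union of rational polyhedral cones.
\end{remark}

\section{Lifts for positroid cells and flags}\label{sec:cells}

In this section we allow coordinates in $\T=\R\cup\{\infty\}$. We declare that
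$0$, and only $0$, lifts $\infty$, and we set $t^\infty=0$. The rules
\eqref{eq:rules} still hold, as long as we do not divide by zero. The
\emph{support} of $P$ is $\{I: P_I\ne\infty\}$. The following result is proved
for rational $P$ in \cite{ALS}, and is indicated in a remark in
\cite[Section 3]{SW21}.

\begin{theorem}\label{thm:cells}
Suppose that $P\in\T^{\binom{[n]}{k}}$ satisfies \eqref{eq:trop}, and that its
support is the set of bases of a matroid. Then some $k\times n$ matrix over
$\K$ lifts $P$.
\end{theorem}

Before proving it, we isolate the step which adds a row. Intervals are replaced
by greedy bases for the cyclic shifts of the usual order, an idea borrowed from
Postnikov's Grassmann necklaces \cite{Pos}.

\begin{proposition}\label{prop:row}
Let $k\geq2$, let $Q\in\T^{\binom{[m]}{k-1}}$ have nonempty support, and let
$P\in\T^{\binom{[m]}{k}}$. Suppose that
\begin{enumerate}
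\item[(i)] $P_{Sac}+Q_{Sb}=\min(P_{Sab}+Q_{Sc},\ P_{Sbc}+Q_{Sa})$ whenever
$|S|=k-2$ and $a<b<c$ lie in $[m]\setminus S$;
\item[(ii)] each set in the support of $P$ contains a set in the support of
$Q$.
\end{enumerate}
Then any matrix $B$ lifting $Q$ can be extended by a last row to a matrix
lifting $P$.
\end{proposition}

\begin{proof}
Let $(x_1,\dots,x_m)$ be the new row. Write $q_J$ for the maximal minors of $B$
and $p_I$ for those of the extended matrix, and call $I$ \emph{good} if $p_I$
lifts $P_I$. Applying \eqref{eq:plucker} to the matrix \eqref{eq:matrix}, with
$d=n=m+1$, gives
\begin{equation}\label{eq:incidence}
p_{Sac}\,q_{Sb}=p_{Sab}\,q_{Sc}+p_{Sbc}\,q_{Sa}\qquad(a<b<c).
\end{equation}

Let $v_1,\dots,v_m$ be the columns of $B$. Write $\langle X\rangle$ for the
span of $\{v_i:i\in X\}$, and call $J$ a \emph{basis} if $q_J\neq0$. If a
$k$-set $I$ contains no basis, then $p_I=0$, and $P_I=\infty$ by (ii), so $I$
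is good. Otherwise the $v_i$ with $i\in I$ satisfy a linear relation which is
unique up to scaling. The indices occurring in it form the set
$C(I)=\{i\in I: I\setminus i\text{ is a basis}\}$, and
\begin{equation}\label{eq:laplace}
p_I=\sum_{i\in C(I)}\pm\,q_{I\setminus i}\,x_i .
\end{equation}

\emph{Choice of the row.} For $c\in[m]$, consider the order
\[
c<_c c+1<_c\dots<_c m<_c 1<_c\dots<_c c-1 .
\]
Let $G_c$ be the set of all $b$ with $v_b\notin\langle\{i:i>_cb\}\rangle$. Then
$G_c$ is a basis, and $\langle G_c\cap[c-1]\rangle=\langle[c-1]\rangle$. We
choose $x_1,\dots,x_m$ in turn. If $v_c\notin\langle[c-1]\rangle$, put $x_c=0$.
Otherwise $c\notin G_c$ and $\max C(G_c\cup\{c\})=c$. By \eqref{eq:laplace} we
can then choose $x_c$ to make $G_c\cup\{c\}$ good, and later choices do not
affect this minor.

\emph{An exchange.} Suppose that some $I$ is not good. Choose it with
$c=\max C(I)$ as small as possible and, subject to this, with the sum of the
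positions of its elements in the order $<_c$ as large as possible. Then
$J=I\setminus c$ is a basis and $v_c\in\langle J\cap[c-1]\rangle$. So
$c\notin G_c$ and $G_c\cup\{c\}$ is good, and therefore $J\neq G_c$.

Pick $b\in G_c\setminus J$. Then $b\in C(Jb)$, and by the definition of $G_c$
the $<_c$-least element $a$ of $C(Jb)$ is not $b$. Put $S=J\setminus a$. We now
have
\[
I=Sac,\qquad q_{Sa}\ne0,\qquad q_{Sb}\ne0,\qquad c<_ca<_cb .
\]
Moreover $v_c\in\langle Sb\cap[c-1]\rangle$. If $a>c$, this holds because
$J\cap[c-1]\subseteq S$. If $a<c$, it holds because
$C(Sab)\subseteq\{a,\dots,c-1\}$, so that $v_a\in\langle Sb\cap[c-1]\rangle$.
Thus $\max C(Sbc)=c$. Since $a<_cb$, our choice of $I$ shows that $Sbc$ is
good.

\emph{The three-term relation.} There are three possible orders of $a,b,c$. In
each we apply \eqref{eq:incidence} and (i) to these three indices, listed
increasingly. Note that if $a>c$, then $v_c\in\langle S\rangle$, so $q_{Sc}=0$
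and $Q_{Sc}=\infty$.
\begin{itemize}
\item If $a<b<c$, then $\max C(Sab)<c$, so $Sab$ is good. Hence
$p_I=(p_{Sab}\,q_{Sc}+p_{Sbc}\,q_{Sa})/q_{Sb}$ lifts $P_I$.
\item If $c<a<b$, the relations become $p_{Sbc}\,q_{Sa}=p_I\,q_{Sb}$ and
$P_{Sbc}+Q_{Sa}=P_I+Q_{Sb}$. Hence $p_I$ lifts $P_I$.
\item If $b<c<a$, they become $0=p_{Sbc}\,q_{Sa}+p_I\,q_{Sb}$ and
$\infty=\min(P_{Sbc}+Q_{Sa},\ P_I+Q_{Sb})$. The second gives
$P_{Sbc}=P_I=\infty$. Then $p_{Sbc}=0$, and the first gives $p_I=0$.
\end{itemize}
In every case $I$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Let $M$ be the matroid. The case $k=1$ is as before, so let $k\ge2$ and use
induction on $n$. If $n$ is a loop of $M$, lift the restriction of $P$ to
$\binom{[n-1]}{k}$ and append a zero column.

Otherwise put $Q_J=P_{Jn}$ for $J\in\binom{[n-1]}{k-1}$. This vector satisfies
\eqref{eq:trop} and is supported on the bases of the contraction $M/n$, so it
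has a lift $B$. Apply Proposition~\ref{prop:row} to $Q$ and the restriction of
$P$ to $\binom{[n-1]}{k}$. Condition (i) is \eqref{eq:trop} with $d=n$.
Condition (ii) holds because the independent set $\{n\}$ can be extended to a
basis of $M$ using elements of any given basis. With the resulting row, the
matrix \eqref{eq:matrix} lifts $P$.
\end{proof}

Because Proposition~\ref{prop:row} accepts any lift $B$, it can be iterated.

\begin{corollary}[cf.\ \cite{Bor,JLLO,BEW}]\label{cor:flags}
Let $1\le r\le s\le n$, and let $P^j\in\T^{\binom{[n]}{j}}$ have nonempty
support for $r\le j\le s$. Suppose that $P^r$ is as in
Theorem~\ref{thm:cells}, and that each pair $(Q,P)=(P^{j-1},P^j)$ satisfies
\textup{(i)} and \textup{(ii)}. Then there is an $s\times n$ matrix over $\K$
whose first $j$ rows lift $P^j$ for all $r\le j\le s$.
\end{corollary}

\begin{proof}
Lift $P^r$ by Theorem~\ref{thm:cells}, and add the other $s-r$ rows by
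Proposition~\ref{prop:row}.
\end{proof}

Condition (ii) is automatic when the supports form a flag matroid, which is the
setting of \cite{Bor,BEW}.

\section{A direct proof of da Silva's conjecture}\label{sec:dasilva}

An oriented matroid of rank $k$ on $[n]$ is given by a \emph{chirotope}, an
alternating map $\chi:[n]^k\to\{-1,0,1\}$ with the following two properties
\cite[Theorem 3.6.2]{BLSWZ}. The sets on which $\chi$ is nonzero are the bases
of a matroid. And for each $(k-2)$-tuple $S$ and all $a,b,c,d$, the three
numbers
\begin{equation}\label{eq:chirotope}
\chi(S,a,b)\chi(S,c,d),\qquad -\chi(S,a,c)\chi(S,b,d),\qquad
\chi(S,a,d)\chi(S,b,c)
\end{equation}
either all vanish or include both $1$ and $-1$. For a $k$-set $I$, let $\chi_I$
be the value of $\chi$ on the increasing listing of $I$. We say that $\chi$ is
\emph{positively oriented} if every $\chi_I$ is $0$ or $1$.

\begin{corollary}[{\cite[Theorem 5.1]{ARW}}]\label{cor:dasilva}
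If $\chi$ is positively oriented, then there is a real $k\times n$ matrix whose
minor $p_I$ has sign $\chi_I$ for every $I$.
\end{corollary}

\begin{proof}
Let $a<b<c<d$ lie outside $S$. Sorting the arguments in \eqref{eq:chirotope}
multiplies all three numbers by the same sign, since in each of them $a$, $b$,
$c$ and $d$ each move once past the larger elements of $S$. So
$\chi_{Sac}\chi_{Sbd}=1$ if and only if $\chi_{Sab}\chi_{Scd}=1$ or
$\chi_{Sad}\chi_{Sbc}=1$. This is \eqref{eq:trop} for the vector with $P_I=0$
when $\chi_I=1$ and $P_I=\infty$ when $\chi_I=0$. By Theorem~\ref{thm:cells},
some matrix over $\K$ lifts $P$. Substituting a sufficiently small positive
number for $t$ gives the required real matrix.
\end{proof}

\begin{thebibliography}{BLSWZ99}

\bibitem[ALS21]{ALS} N.~Arkani-Hamed, T.~Lam and M.~Spradlin,
\emph{Positive configuration space},
Comm. Math. Phys. \textbf{384} (2021), 909--954.

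\bibitem[ARW17]{ARW} F.~Ardila, F.~Rinc\'on and L.~Williams,
\emph{Positively oriented matroids are realizable},
J. Eur. Math. Soc. \textbf{19} (2017), 815--833.

\bibitem[BEW24]{BEW} J.~Boretsky, C.~Eur and L.~Williams,
\emph{Polyhedral and tropical geometry of flag positroids},
Algebra Number Theory \textbf{18} (2024), no.~7; arXiv:2208.09131.

\bibitem[BK22]{BK} A.~M.~Bloch and S.~N.~Karp,
\emph{On two notions of total positivity for partial flag varieties},
arXiv:2206.05806.

\bibitem[BLSWZ99]{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White
and G.~M.~Ziegler, \emph{Oriented matroids}, 2nd ed.,
Cambridge University Press, 1999.

\bibitem[Bor22]{Bor} J.~Boretsky,
\emph{Totally nonnegative tropical flags and the totally nonnegative flag
Dressian}, arXiv:2208.09128.

\bibitem[DKK07]{DKK} V.~I.~Danilov, A.~V.~Karzanov and G.~A.~Koshevoy,
\emph{On bases of tropical Pl\"ucker functions}, arXiv:0712.3996.

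\bibitem[dS87]{daS} I.~P.~F.~da Silva,
\emph{Quelques propri\'et\'es des matro\"{\i}des orient\'es},
Ph.D. thesis, Universit\'e Paris VI, 1987.

\bibitem[DW92]{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids},
Adv. Math. \textbf{93} (1992), 214--250.

\bibitem[FP12]{FP} M.~Fekete and G.~P\'olya,
\emph{\"Uber ein Problem von Laguerre},
Rend. Circ. Mat. Palermo \textbf{34} (1912), 89--120.

\bibitem[FZ00]{FZ} S.~Fomin and A.~Zelevinsky,
\emph{Total positivity: tests and parametrizations},
Math. Intelligencer \textbf{22} (2000), 23--33.

\bibitem[GP92]{GP} M.~Gasca and J.~M.~Pe\~na,
\emph{Total positivity and Neville elimination},
Linear Algebra Appl. \textbf{165} (1992), 25--44.

\bibitem[HJJS09]{HJJS} S.~Herrmann, A.~Jensen, M.~Joswig and B.~Sturmfels,
\emph{How to draw tropical planes},
Electron. J. Combin. \textbf{16} (2009), no.~2, R6.

\bibitem[JLLO21]{JLLO} M.~Joswig, G.~Loho, D.~Luber and J.~A.~Olarte,
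\emph{Generalized permutahedra and positive flag Dressians}, arXiv:2111.13676.

\bibitem[OPS15]{OPS} S.~Oh, A.~Postnikov and D.~Speyer,
\emph{Weak separation and plabic graphs},
Proc. Lond. Math. Soc. \textbf{110} (2015), 721--754.

\bibitem[OS17]{OS} S.~Oh and D.~Speyer,
\emph{Links in the complex of weakly separated collections},
J. Comb. \textbf{8} (2017), 581--592.

\bibitem[Pin10]{Pin} A.~Pinkus, \emph{Totally positive matrices},
Cambridge University Press, 2010.

\bibitem[Pos06]{Pos} A.~Postnikov,
\emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[SS04]{SS} D.~Speyer and B.~Sturmfels,
\emph{The tropical Grassmannian}, Adv. Geom. \textbf{4} (2004), 389--411.

\bibitem[SW05]{SW05} D.~Speyer and L.~Williams,
\emph{The tropical totally positive Grassmannian},
J. Algebraic Combin. \textbf{22} (2005), 189--210.

\bibitem[SW21]{SW21} D.~Speyer and L.~Williams,
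\emph{The positive Dressian equals the positive tropical Grassmannian},
Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 330--353; arXiv:2003.10231.

\end{thebibliography}

\end{document}
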